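# Exact Control of the Pulsation and Precession of the Resonant Swinging Spring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A swinging spring in two-to-one resonance passes energy back and forth between vertical and horizontal oscillations, and its swing plane turns between one pulse and the next. Lynch and Houghton showed how to prescribe this envelope approximately, for strong pulsation, within the averaged three-wave equations. We remove all three restrictions.

For the three-wave equations, every pulsation amplitude in $(0,1)$ and every precession angle in $(0,\pi/2)$ is produced by exactly one pair of normalized invariants. These are found by an explicit contraction. The precession angle is expanded in elementary functions, with a proved uniform error below $0.112^\circ$ for two terms and $0.0068^\circ$ for three.

For the unaveraged spring at small energy, we prove that the predicted envelope persists for all time. We also construct motions whose pulsation amplitude and mean precession angle take exactly any prescribed values in the same ranges.

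*Keywords:* elastic pendulum, swinging spring, three-wave equations, precession, inverse problem, invariant tori

## 1. Introduction

This paper concerns the spatial motion of an elastic pendulum whose vertical frequency is twice its pendular frequency. The resulting exchange of energy, or *pulsation*, was studied by Vitt and Gorelik [13]. Holm and Lynch [7] described the accompanying stepwise precession by means of the three-wave equations.

Lynch and Houghton [8] solved these equations and expressed the precession angle $\Delta\phi$ by elliptic integrals. They gave an elementary approximation with one fitted constant, whose error they found numerically to be below $0.4^\circ$. They also asked for initial conditions producing a given $\Delta\phi$ and a given relative pulsation amplitude $P$, and answered approximately for $P$ near one. That restriction is needed: for planar motion with $P<0.61$, their formulas return invariants which no motion possesses.

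Three questions remain.

> *Question 1.* Can $\Delta\phi$ be computed from elementary functions with a proved error, uniform over all motions?
>
> *Question 2.* Which pairs $(P,\Delta\phi)$ occur, and which initial conditions produce them?
>
> *Question 3.* Do the answers apply to the unaveraged spring, and for how long?

We answer the first two completely, and the third for sufficiently small energy. The equations are set out in §2, together with coordinates in which $P$ can be prescribed exactly.

Dullin, Giacobbe and Cushman [5] identified $\Delta\phi$ as a rotation number and obtained its leading behaviour near the vertical oscillation. The monodromy they found was later observed by Fitch *et al.* [6]. Plane switching has also been studied in the CO₂ molecule [11], and by asymptotic methods and experiment in [10]. In §3 we apply Carlson's duplication theorem [3] to obtain a series whose first term refines the formula of [5]. The duplication is standard; the contribution here is the error bound (16), valid on the whole accessible domain.

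In §4 we show that the map from the invariants to $(P,\Delta\phi)$ is a global analytic diffeomorphism onto a rectangle, and we invert it.

The spring itself is treated in §5. Confinement between invariant tori is Arnold's mechanism of perpetual adiabatic invariance [1], and the twist condition for the planar resonance is studied in [4]. We combine this mechanism with §4 and a fixed point argument to obtain motions with exactly prescribed envelope. To our knowledge, neither this result nor that of §4 has appeared before. The scope of the results is summarized in §6. No numerical experiments are used.

## 2. The Dynamical Equations

### 2.1 The spring and its amplitudes

Take the mass, gravity and equilibrium length to be unity, with the origin at the equilibrium. At resonance the energy is

$$\mathcal E=\tfrac12(\dot x^2+\dot y^2+\dot z^2)+z+2\Big(\sqrt{x^2+y^2+(1-z)^2}-\tfrac34\Big)^2-\tfrac18 . \tag{1}$$

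With $u=x+iy$ and $\kappa=3/4$, define

$$A=\tfrac12\kappa(u-i\dot u),\qquad B=\tfrac12\kappa(u^*-i\dot u^*),\qquad C=\kappa(z-\tfrac12 i\dot z),$$

$$N=|A|^2+|B|^2+2|C|^2,\qquad J=|A|^2-|B|^2,\qquad H=\Re\{ABC^*\}.$$

The exact equations are $\dot A=i\,\partial\mathcal H/\partial A^*$, and likewise for $B$ and $C$, where

$$\mathcal H=\kappa^2\mathcal E=N-2|A+B^*|^2\,\Re\{C\}+\text{terms of degree four and higher}. \tag{2}$$

They conserve $\mathcal H$ and $J=\kappa^2(x\dot y-y\dot x)$.

Let $\xi,\eta,\gamma$ be the phases of $A,B,C$, and put

$$\psi=\xi+\eta,\qquad \phi=\tfrac12(\xi-\eta),\qquad \zeta=\gamma-\psi,\qquad Z=|C|^2 .$$

Where $ABC\ne0$, the pairs $(\psi,N/2)$, $(\phi,J)$ and $(\zeta,Z)$ are canonical. The angle $\phi$ is the azimuth of the major axis of the instantaneous horizontal ellipse.

### 2.2 The three-wave equations

The average of the cubic term of (2) over the flow of $N$ is $-2H$. Keeping only this average and removing the fast rotation gives

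$$i\dot A=B^*C,\qquad i\dot B=CA^*,\qquad i\dot C=AB .$$

These equations conserve $N$, $J$ and $H$. The signs of $J$ and $H$ affect the envelope only through the sense of precession, and we take both positive. Put $N_\pm=\frac12(N\pm J)$ and

$$w(Z)=(Z-N_+)(Z-N_-),\qquad \Phi(Z)=Zw(Z)-H^2 .$$

Then $\dot Z^2=4\Phi(Z)$. For fixed $N$, the open accessible domain $\mathcal D$ consists of the pairs with $0<J<N$ and $H>0$ for which $\Phi$ has three distinct real roots. They satisfy

$$0<Z_3<Z_2<N_-<N_+<Z_1 .$$

From [8], the pulsation amplitude, period and precession angle are

$$P=\frac{2(Z_2-Z_3)}N,\qquad T=\int_{Z_3}^{Z_2}\frac{dZ}{\sqrt\Phi}=\int_{Z_1}^{\infty}\frac{dZ}{\sqrt\Phi}=\frac{2K}{\sqrt{Z_1-Z_3}}, \tag{3}$$

$$\Delta\phi=\frac{JH}2\int_{Z_3}^{Z_2}\frac{dZ}{w\sqrt\Phi}=\frac{JH}2\int_{Z_1}^{\infty}\frac{dZ}{w\sqrt\Phi}. \tag{4}$$

Here $K$, and later $E$, are the complete elliptic integrals with $k^2=(Z_2-Z_3)/(Z_1-Z_3)$.

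We shall need the monotonicity of the period, a classical property of cubic oscillators. The substitution $v=\Phi(Z)$ gives $T=\int_0^\infty v^{-1/2}\,dv/\Phi_Z$, where $Z>Z_1$ solves $Zw(Z)=H^2+v$. This root increases with $H$, and $\Phi_{ZZ}=6Z-2N>0$ there. Hence

$$\partial T/\partial H<0\quad\text{throughout }\mathcal D. \tag{5}$$

### 2.3 Coordinates on the accessible domain

Put $\sigma=2Z_1-N=Z_1-Z_2-Z_3$, so that $0<\sigma<N$. The equation $\Phi(Z_1)=0$ reads $\sigma^2=J^2+4H^2/Z_1$. We may therefore define $\chi\in(0,\pi/2)$ by

$$J=\sigma\sin\chi,\qquad H=\tfrac12\sigma\sqrt{Z_1}\,\cos\chi,\qquad Z_1=\tfrac12(N+\sigma). \tag{6}$$

Since $Z_2+Z_3=\frac12(N-\sigma)$ and $Z_2Z_3=H^2/Z_1=\frac14\sigma^2\cos^2\chi$, we have

$$N^2P^2=(N-\sigma)^2-4\sigma^2\cos^2\chi . \tag{7}$$

Conversely, let $(P,\chi)$ be any point of $\mathcal R=(0,1)\times(0,\pi/2)$. The right side of (7) decreases from $N^2$ to a negative value as $\sigma$ goes from $0$ to $N$. The unique root in this interval is

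$$\boxed{\ \sigma=\frac{N(1-P^2)}{1+\sqrt{P^2+4(1-P^2)\cos^2\chi}}\ } \tag{8}$$

Define $J,H,Z_1$ by (6), and set

$$Z_{2}=\tfrac14(N-\sigma+NP),\qquad Z_{3}=\tfrac14(N-\sigma-NP). \tag{9}$$

Then $Z_1>Z_2>Z_3>0$. The elementary symmetric functions of these numbers are $N$, $N_+N_-$ and $H^2$, so they are the roots of $\Phi$. Thus (6) and (8) define an analytic diffeomorphism from $\mathcal R$ to $\mathcal D$. We write

$$\Delta\phi=F(P,\chi).$$

The quantities $P$, $\chi$ and $\Delta\phi$ are unchanged when the amplitudes are rescaled. For estimates we use the *unit scale* $Z_1-Z_3=1$, and put $\mu=Z_1-Z_2=1-k^2$. In this scale

$$\sigma=\mu-Z_3,\qquad Z_1=1+Z_3=1+\mu-\sigma,\qquad 0<Z_3<\mu/3 . \tag{10}$$

The last inequality follows from $\sigma^2>4Z_2Z_3>4Z_3^2$.

## 3. Elementary Formulas for the Precession Angle

### 3.1 Expansion by duplication

Start from $X_0=Z_1$. Given $X_n$, put $a_i=\sqrt{X_n-Z_i}$ and

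$$\Sigma_n=a_1+a_2+a_3,\qquad \Pi_n=a_1a_2a_3,\qquad X_{n+1}=X_n+a_1a_2+a_2a_3+a_3a_1 .$$

The integrals

$$Y_\pm(X)=\int_X^\infty\frac{dZ}{(Z-N_\pm)\sqrt\Phi}$$

equal $\frac23R_J(X-Z_1,X-Z_2,X-Z_3,X-N_\pm)$ in Carlson's notation. Since $\prod_i(Z_i-N_\pm)=H^2$, his duplication theorem ([3]; [9], §19.26(iii)) takes the form

$$HY_\pm(X_n)=2HY_\pm(X_{n+1})+2\tan^{-1}(H/\alpha_\pm),\qquad \alpha_\pm=(X_n-N_\pm)\Sigma_n+\Pi_n .$$

By (4), $\Delta\phi=\frac12H[Y_+(X_0)-Y_-(X_0)]$. We subtract the two duplication formulas, using $\alpha_--\alpha_+=J\Sigma_n$ and $\Pi_n^2+H^2=X_nw(X_n)$. After $n$ steps,

$$\boxed{\ \Delta\phi=\sum_{l=0}^{n-1}2^l\tan^{-1}Q_l+R_n,\qquad Q_l=\frac{JH\,\Sigma_l}{(\Sigma_l^2+X_l)\,w(X_l)+(2X_l-N)\Sigma_l\Pi_l}\ } \tag{11}$$

with the positive remainder

$$R_n=2^{n-1}JH\int_{X_n}^\infty\frac{dZ}{w\sqrt\Phi}. \tag{12}$$

The first term simplifies to

$$Q_0=\frac{2\sqrt{Z_1}\,\Sigma_0}{Z_1+\Sigma_0^2}\tan\chi,\qquad \Sigma_0=\sqrt{Z_1-Z_2}+\sqrt{Z_1-Z_3}. \tag{13}$$

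By (10), $\sqrt3/2\le\Sigma_0/\sqrt{Z_1}\le2$, so the factor multiplying $\tan\chi$ lies between $4/5$ and $1$. As $(J,H)\to(0,0)$, $Q_0$ is asymptotic to $J\sqrt N/(\sqrt8H)$, the expression of [5, 8].

### 3.2 A uniform bound for the remainder

Use the unit scale, and write $v=Z-Z_1$ and $h=\sqrt\mu$. Then $\Phi=v(v+\mu)(v+1)$. The numbers $Z_1-N_\pm$ are positive with sum $\sigma$, so $w\ge v(v+\sigma)$. By (6) and (10),

$$\frac{JH}{w}\le\frac{\sin2\chi}{4v}\cdot\frac{\sigma}{v+\sigma}\cdot\sigma\sqrt{1+\mu-\sigma}\le\frac{\mu^2\sin2\chi}{4v(v+\mu)}, \tag{14}$$

because the last two factors of the middle expression increase with $\sigma$ on $[0,\mu]$. We also have

$$(v+\mu)(v+1)\ge(v+h)^2,\qquad \frac{\mu}{v+\mu}\le\frac h{v+h}. \tag{15}$$

Put $v_n=X_n-Z_1$. The first inequality of (15) gives $a_2a_3\ge v_n+h$, and hence $a_2+a_3\ge2\sqrt{v_n+h}$. Therefore

$$v_{n+1}\ge\big(\sqrt{v_n}+\sqrt{v_n+h}\big)^2 .$$

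Since $v_0=0$ and $\cot(t/2)=\cot t+\csc t$, induction yields $v_n\ge h\cot^2(\pi/2^{n+1})$.

Inserting (14) and (15) in (12), we find

$$R_n\le2^{n-3}\sin2\chi\int_{v_n}^\infty\frac{h^3\,dv}{v^{3/2}(v+h)^2}.$$

The substitution $v=h\cot^2t$ now gives, everywhere in $\mathcal D$,

$$\boxed{\ 0<R_n\le\beta_n\,\mu^{1/4}\sin2\chi\le\beta_n,\qquad \beta_n=2^{n-2}\int_0^{\pi/2^{n+1}}\sin^2t\,\tan^2t\,dt\ } \tag{16}$$

The integrand has the primitive $\tan t-\frac32t+\frac14\sin2t$, so

$$\beta_1<2.06^\circ,\qquad \beta_2<0.112^\circ,\qquad \beta_3<0.0068^\circ .$$

The function $\sin t\tan t=\sec t-\cos t$ has a Taylor series with nonnegative coefficients, beginning with $t^2$. The integrand divided by $t^4$ is therefore increasing, and $\beta_{n+1}\le\beta_n/16$.

This answers Question 1. Two terms already improve on the accuracy observed in [8], and no constant is fitted.

## 4. Exact Control of the Envelope Dynamics

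### 4.1 Variation of the precession angle

For $Z_2<\lambda<Z_1$, consider

$$\Theta(\lambda)=\sqrt{-\Phi(\lambda)}\int_{Z_3}^{Z_2}\frac{dZ}{(\lambda-Z)\sqrt{\Phi(Z)}}$$

as a function of $\lambda$ and the three roots. It is a complete integral of the third kind, whose derivatives are classical; we derive them in the form needed. Since $\Phi(N_\pm)=-H^2$, equation (4) gives

$$2\Delta\phi=\Theta(N_-)-\Theta(N_+).$$

Write $\Theta$ and $T$ as loop integrals around $[Z_3,Z_2]$ and differentiate under the integral sign. With $T_i=\partial T/\partial Z_i$,

$$\frac{\partial\Theta}{\partial Z_i}=\frac{\sqrt{-\Phi(\lambda)}}{\lambda-Z_i}\,T_i . \tag{17}$$

The period is invariant under a common translation of the roots and is homogeneous of degree $-\frac12$. Hence $\sum T_i=0$ and $\sum Z_iT_i=-T/2$. At a point in the unit scale, (3) gives $T=2K$ and $T_1=-E/\mu$.

It follows that $\Phi(\lambda)\sum T_i/(\lambda-Z_i)$ is linear in $\lambda$, with slope $-K$ and value $-E$ at $Z_1$. As $\Theta$ is invariant under translation of all four arguments,

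$$\frac{\partial\Theta}{\partial\lambda}=-\sum_i\frac{\partial\Theta}{\partial Z_i}=\frac{K(Z_1-\lambda)-E}{\sqrt{-\Phi(\lambda)}}. \tag{18}$$

Let a prime denote $\partial/\partial\chi$ at fixed $N$ and $P$. By (6) and (9), $Z_1'=\sigma'/2$, $Z_2'=Z_3'=-\sigma'/4$ and $N_\pm'=\pm J'/2$. Using (17), (18) and $w(Z_i)=H^2/Z_i$, we obtain

$$2F'=\frac{J'}{2H}(2E-\sigma K)+\frac JH\sum_iZ_iT_iZ_i'
=\frac{J'}{2H}(2E-\sigma K)+\frac{J\sigma'}{4H}\Big(K-\frac{3Z_1E}\mu\Big).$$

Differentiation of (6) and (7) gives

$$\sigma'=\frac{4\sigma^2\sin\chi\cos\chi}{D},\qquad J'=\frac{\sigma(N+3\sigma)\cos\chi}{D},\qquad D=N-\sigma+4\sigma\cos^2\chi .$$

In the unit scale $N+3\sigma=2(1+\mu)$. Therefore

$$F'=\frac{(1+\mu)(2E-\sigma K)+J^2(K-3Z_1E/\mu)}{D\sqrt{Z_1}}. \tag{19}$$

In Appendix A this expression is written as a weighted mean of three terms, each of which is bounded separately. The result, valid throughout $\mathcal R$, is

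$$\boxed{\ \frac34\le\frac{\partial F}{\partial\chi}\le\frac{3\pi}8\ } \tag{20}$$

### 4.2 Solution of the inverse problem

By (13) and (16) with $n=1$, $F\to0$ as $\chi\to0$ and $F\to\pi/2$ as $\chi\to\pi/2$. By (20), $F(P,\cdot)$ is then a diffeomorphism of $(0,\pi/2)$ onto itself. Together with §2.3, this proves the following.

> *For each $N>0$, the map $(J,H)\mapsto(P,\Delta\phi)$ is an analytic diffeomorphism of $\mathcal D$ onto $(0,1)\times(0,\pi/2)$.*

The inverse is easily computed. Let $(P,\Delta)$ be the target, and let $\chi_*$ solve $F(P,\chi_*)=\Delta$. The function $F-\chi$ vanishes at both ends of the interval, and by (20) its Lipschitz constant is at most $\frac14$. Define

$$\chi_0=\Delta,\qquad \chi_{j+1}=\chi_j+\Delta-F(P,\chi_j). \tag{21}$$

Then $|\chi_0-\chi_*|\le\frac14\min(\chi_*,\frac\pi2-\chi_*)$, and each step reduces the distance to $\chi_*$ by a factor of at least four. The iterates therefore remain in $(0,\pi/2)$. The residuals $F(P,\chi_j)-\Delta=\chi_j-\chi_{j+1}$ contract at the same rate, so

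$$\boxed{\ |F(P,\chi_j)-\Delta|\le4^{-j-1}\min\big(\Delta,\tfrac\pi2-\Delta\big)\ } \tag{22}$$

At every step, (6) and (8) give admissible invariants whose pulsation amplitude is *exactly* $P$. The roots needed to evaluate $F$ by (11) are given by (6) and (9), so no cubic has to be solved.

Initial conditions follow on taking $A,B,C$ real and positive, with $Z=Z_3$. This gives $y=\dot x=\dot z=0$ and

$$\kappa x=\sqrt{N_+-Z_3}+\sqrt{N_--Z_3},\qquad \kappa\dot y=\sqrt{N_+-Z_3}-\sqrt{N_--Z_3},\qquad \kappa z=\sqrt{Z_3}. \tag{23}$$

This answers Question 2 for pulsation of any strength.

## 5. The Envelope of the Unaveraged Spring

We return to the full energy (1). Fix a closed rectangle $\mathcal Q\subset\mathcal R$ of envelopes $q=(P,\Delta\phi)$. Let $J_q$, $T_q$ and $Z_q(t)$ be the corresponding three-wave quantities for $N=1$, with $Z_q$ minimal at $t=0$. The constructions below are made on a slightly larger rectangle, and all estimates are uniform on $\mathcal Q$.

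### 5.1 Normal form

Divide the amplitudes by a small parameter $\epsilon$, and $\mathcal H$ by $\epsilon^2$. Two steps of averaging over the flow of $N$ (see [2]) give a canonical change of variables after which

$$\mathcal H=N+\epsilon G+O(\epsilon^3),\qquad G=-2H+\epsilon W .$$

Here $W$ is a quartic polynomial invariant under the flows of $N$ and $J$. On any fixed complex ball, the transformation is analytic in the variables and in $\epsilon$, and is within $O(\epsilon)$ of the identity. Its generators are invariant under rotation about the vertical, so it preserves $J$ and the remainder is independent of $\phi$.

For fixed $N$ and $J$, the function $G$ depends on $(\zeta,Z)$ only. At $\epsilon=0$ the level curves concerned are $\sqrt{Zw(Z)}\cos\zeta=H$. They are regular closed curves in $|\zeta|<\pi/2$, and they remain so for small $\epsilon$.

Let $2\pi I$ be the enclosed area. The usual action-angle construction gives analytic canonical pairs $(\theta,I)$, $(\hat\psi,N/2)$ and $(\hat\phi,J)$. The differences $\hat\psi-\psi$ and $\hat\phi-\phi$ depend only on the actions, on $\epsilon$, and periodically on $\theta$. We place $\theta=0$ at the lower intersection of the curve with $\zeta=0$. Then

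$$\mathcal H=N+\epsilon g(N,J,I,\epsilon)+\epsilon^3f(N,J,I,\hat\psi,\theta,\epsilon),$$

and at $\epsilon=0$

$$g=-2H,\qquad g_I=2\pi/T,\qquad g_J=\Delta\phi/T .$$

In particular $H$ decreases with $I$, and (5) gives $\partial T/\partial I>0$.

### 5.2 The pulse-to-pulse map

Fix $J$ and an energy $\mathcal H=1+O(\epsilon)$. On this level $N=N_0(I)+O(\epsilon^3)$, where $N_0$ solves $N+\epsilon g=\mathcal H$. Since $\dot\theta=\epsilon g_I+O(\epsilon^3)>0$, we may use $\theta$ as the independent variable:

$$\frac{dI}{d\theta}=O(\epsilon^2),\qquad \frac{d\hat\psi}{d\theta}=r(I)+O(\epsilon),\qquad \frac{d\hat\phi}{d\theta}=\frac{\Delta\phi}{2\pi}+O(\epsilon),\qquad \epsilon\frac{dt}{d\theta}=\frac T{2\pi}+O(\epsilon). \tag{24}$$

Here $T$ and $\Delta\phi$ are evaluated at the current actions, and

$$r(I)=\frac{2(1+\epsilon g_N)}{\epsilon g_I}\bigg|_{N=N_0(I)}=\frac{T}{\pi\epsilon}+O(1).$$

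These estimates hold for $I$ in a fixed complex neighbourhood and for $\hat\psi$ in any fixed complex strip.

Because $\partial T/\partial I>0$, the derivative $dr/dI$ is of exact order $1/\epsilon$. We may thus use $r$ as a coordinate, and $dr/d\theta=O(\epsilon)$. For any $\nu$ in the range of $r$, integration over $0\le\theta\le2\pi$ gives a real-analytic map

$$\hat\psi_1=\hat\psi+2\pi r+O(\epsilon),\qquad r_1=r+O(\epsilon)\qquad\text{on } |\Im\hat\psi|<1,\ |r-\nu|<1 . \tag{25}$$

It is exact symplectic in the variables $(\hat\psi,N/2)$. Hence every closed curve encircling the annulus meets its image.

We use Moser's twist theorem ([12], §§32–33) in the following form. Suppose that, for fixed $\delta>0$ and $\tau\ge2$,

$$|\nu-a/b|\ge\delta\,b^{-\tau}\qquad\text{for all integers } a \text{ and } b\ge1 . \tag{26}$$

If the error terms of a real-analytic map (25) with this intersection property are below a threshold depending only on $\delta$ and $\tau$, then it has an invariant curve

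$$\hat\psi=s+U(s),\qquad r=\nu+V(s), \tag{27}$$

on which it acts by $s\mapsto s+2\pi\nu$. The functions $U$ and $V$ are real-analytic and $2\pi$-periodic, with $|U|+|V|\le\frac1{10}$ for $|\Im s|<\frac12$. The size of $\nu$ does not matter, because its integer part can be subtracted from $r$.

### 5.3 Persistence of the envelope

The numbers which differ from the golden mean by an integer all satisfy (26) with the same constants. Choose one on each side of the initial value of $r$, at a distance between 1 and 2. The two invariant curves bound an invariant annulus, which contains the successive returns of the orbit. So $r$ changes by $O(1)$, and $I$ by $O(\epsilon)$, over all time.

Let $t_j$ be the time at which $\theta=2\pi j$. Integrating (24) over one pulse and returning to the original, unscaled variables, we obtain the following.

> *Let a solution of the full equations have initially $N=\epsilon^2$, and values $J,H>0$ whose three-wave envelope is $q=(P,\Delta\phi)\in\mathcal Q$. If $\epsilon$ is sufficiently small, then for every integer $j$*
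>
> $$\epsilon(t_{j+1}-t_j)=T_q+O(\epsilon),\qquad \phi(t_{j+1})-\phi(t_j)=\Delta\phi+O(\epsilon), \tag{28}$$
>
> $$\epsilon^{-2}|C(t)|^2=Z_q\big(\epsilon(t-t_j)\big)+O(\epsilon)\qquad (t_j\le t\le t_{j+1}). \tag{29}$$
>
> *The constants depend only on $\mathcal Q$.*

Thus the initial conditions (23) give every pulse of the real spring, past and future, the prescribed amplitude and precession to within $O(\epsilon)$.

### 5.4 Motions with exactly prescribed envelope

The errors in (28) may add up from pulse to pulse. We now show that they can be cancelled. For a motion of the above kind, define

$$\bar P=\frac{2\big(\sup_t|C|^2-\inf_t|C|^2\big)}{\mathcal H},\qquad \bar\Delta=\lim_{j\to\infty}\frac{\phi(t_j)}j,\qquad \bar\nu=\lim_{j\to\infty}\frac{\gamma(t_j)}{2\pi j},$$

when the limits exist. These are the pulsation amplitude, the mean precession angle and the mean number of vertical oscillations per pulse. Bounded shifts of the $t_j$ do not alter them, so they do not depend on the choice of normal form.

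Let $q_*=(P,\Delta)\in\mathcal R$ be the target. Choose $\mathcal Q$ to contain a closed disc $\mathcal B$ centred at $q_*$, and let $\nu$ be a large number satisfying (26). For each $q\in\mathcal B$, set

$$\epsilon=\frac{T_q}{\pi\nu},$$

and take the scaled integrals to be $\mathcal H=1$ and $J=J_q$. Since $\partial T/\partial I>0$, the equation $r(I)=\nu$ has a root within $O(\epsilon)$ of the three-wave action belonging to $q$. Let $\Gamma_q$ be the invariant curve (27).

Every orbit through $\Gamma_q$ is dense in it and has $\bar\nu=\nu$. Let $d(s)$ be the increment of $\hat\phi$ over the pulse which starts at the point $s$ of $\Gamma_q$. By equidistribution, $\bar\Delta$ exists and is the mean of $d$. From (28) and (29),

$$M(q):=(\bar P,\bar\Delta)=q+O(1/\nu).$$

We show in Appendix B that $M$ is continuous. For large $\nu$, the map $q\mapsto q_*+q-M(q)$ therefore sends $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point. At that point $M(q)=q_*$ and $q=q_*+O(1/\nu)$.

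On the corresponding curve, $d(s)-\Delta$ has mean zero. By (24) it is analytic and $O(\epsilon)$ in $|\Im s|<\frac12$, so its Fourier coefficients are $O(\epsilon e^{-|l|/2})$. By (26), $|e^{2\pi il\nu}-1|\ge4\delta|l|^{1-\tau}$. Summing a geometric series for each Fourier mode, we see that the sums of $d-\Delta$ along an orbit are $O(\epsilon)$, whatever their length. We have proved the following.

> *Let $0<P<1$ and $0<\Delta<\pi/2$, and fix $\delta$ and $\tau$. For every sufficiently large $\nu$ satisfying (26), the unaveraged spring has a quasi-periodic motion for which*
>
> $$\boxed{\ \bar P=P,\qquad \bar\Delta=\Delta,\qquad \bar\nu=\nu,\qquad \sup_{j\in\mathbb Z}\big|\phi(t_j)-\phi(t_0)-j\Delta\big|=O(1/\nu)\ } \tag{30}$$
>
> *Its initial conditions may be taken within $O(\nu^{-2})$ of (23), evaluated with $N=(T_{q_*}/\pi\nu)^2$.*

The last assertion follows from $q=q_*+O(1/\nu)$ on starting the motion at $\theta=\psi=\phi=0$.

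No arithmetic condition is placed on $\Delta$. When $\Delta/\pi$ is rational, the pulses return forever to a finite set of directions, to within $O(1/\nu)$. The star-shaped envelopes computed in [8] from the three-wave equations thus have permanent counterparts in the full system.

## 6. Conclusion

For the three-wave equations, the inverse problem of Lynch and Houghton has exactly one solution $(J,H)\in\mathcal D$ for each envelope in $(0,1)\times(0,\pi/2)$. It is given by (6), (8) and (21). The precession angle is given by the elementary series (11), with the uniform error bound (16).

For the spring itself, these formulas describe every pulse for all time, to within $O(\epsilon)$. Every such envelope is also attained exactly, at arbitrarily small energies.

The results of §5 assume exact resonance, and their energy threshold is not explicit. We have not shown that the threshold is uniform as the envelope approaches the boundary of the rectangle, which includes the homoclinic limit $P=1$. Uniqueness is asserted only for the three-wave equations.

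## Appendix A. Bounds for the Derivative of the Precession Angle

We work in the unit scale and put $p=Z_2Z_3$. From (6) and (10),

$$J^2=\sigma^2-4p,\qquad \mu=p+\sigma Z_1,\qquad D=2(1-\mu)+4Z_3+16p/\sigma .$$

The numerator of (19) becomes

$$\big[(2-\mu)E-\mu K\big]+3Z_3E+\frac{3p}\mu\big[(4+\mu+3Z_3)E-\mu K\big].$$

Thus $\sqrt{Z_1}\,F'$ is the mean, with positive weights $2(1-\mu)$, $4Z_3$ and $16p/\sigma$, of

$$m_1=\tfrac12(E+L),\qquad m_2=\tfrac34E,\qquad m_3=\frac{3\sigma}{16\mu}\big[(4+\mu+3Z_3)E-\mu K\big],$$

where $L=(E-\mu K)/(1-\mu)$. Since $Z_1\ge1$, it suffices to prove that $\frac34\sqrt{Z_1}\le m_i\le3\pi/8$ for each $i$.

With $S=\sqrt{\cos^2t+\mu\sin^2t}$, we have

$$E=\int_0^{\pi/2}S\,dt,\qquad E+L=\int_0^{\pi/2}\Big(S+\frac{\cos^2t}S\Big)dt .$$

The second integrand increases with $S$ on $[\cos t,1]$. Also $E$ is concave in $\mu$, with end values $1$ and $\pi/2$. Hence

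$$2\le E+L\le\tfrac34\pi,\qquad 1+\tfrac12\mu\le E\le\tfrac12\pi . \tag{A.1}$$

As $Z_1\le1+\mu/3\le4/3$, the required bounds for $m_1$ and $m_2$ follow.

For the upper bound on $m_3$, use $K\ge E$ and $\sigma/\mu\le1-Z_3$:

$$m_3\le\tfrac3{16}(1-Z_3)(4+3Z_3)E\le\tfrac34E\le\tfrac38\pi .$$

For the lower bound, put $e=Z_3/\mu<\frac13$, so that $\sigma/\mu=1-e$. The condition $\sigma^2\ge4p$ is equivalent to

$$\mu(1-e)(1+3e)\ge4e . \tag{A.2}$$

By (A.1), the bracket in $m_3$ satisfies

$$(4+\mu+3Z_3)E-\mu K=(2+2\mu+3Z_3)E+(1-\mu)(E+L)\ge4+\mu(1+\mu)+3Z_3 .$$

Since $(1-e)(1+3e)\le\frac43$, (A.2) implies $\mu\ge3e$. Using (A.2) once more,

$$\tfrac{16}3m_3\ge4-4e+\mu(1-e)(1+3e)+3(1-e)Z_3\ge4+2Z_3\ge4\sqrt{Z_1}.$$

This completes the proof of (20).

## Appendix B. Continuity of the Invariant Curves

We first recall why the curve (27) is unique. By Cauchy's estimates, $|dU/ds|<1$ for real $s$, so any such curve is a graph over $\hat\psi$. The same estimates give $\partial\hat\psi_1/\partial r=2\pi+O(\epsilon)>0$ in (25).

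Suppose that two such curves have the same $\nu$. If they meet, they share a dense orbit and so coincide. If they do not meet, one lies above the other, and the circle maps which they induce on $\hat\psi$ are strictly ordered. In the coordinate in which the lower map is translation by $2\pi\nu$, the upper map advances every point by at least a fixed larger amount. Their rotation numbers then differ, which is a contradiction.

Now let $q_i\to q$ in $\mathcal B$, with $\nu$ fixed. The maps (25) converge. By Montel's theorem, every subsequence of the parametrizations $(U_i,V_i)$ has a further subsequence which converges uniformly for real $s$. The limit is a curve of the form (27) for the parameter $q$, so it is $\Gamma_q$.

The quantity $\bar P$ is determined by the extreme values of $|C|^2$ on the torus swept out by the curve, and $\bar\Delta$ is the mean of $d(s)$. Both converge along this further subsequence to their values at $q$. Hence $M(q_i)\to M(q)$.
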